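\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\K}{\widetilde{K}}

\begin{document}

\title[Postulation of generic linear sections]{Postulation of generic linear sections of an arbitrary projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Alexander and Hirschowitz, generic fat points of bounded multiplicity have maximal rank in large degree on every projective variety. We prove a counterpart for conditions of positive dimension. Let $X\subset\PP^N$ be any smooth variety of dimension $n\geq 2r+2$. Then any number of generic linear sections of $X$ of dimension at most $r$ impose conditions of maximal rank on $H^0(\II_Z(d))$, for all $d\geq C$. Here $Z$ is an arbitrary subscheme of a complete intersection of $r+1$ hypersurfaces of degree at most $d/C$, and $C$ depends only on $X$. Arbitrarily many fat sections of bounded multiplicity may be added, provided the reduced ones account for a small share of the conditions. The proof does not use the Horace method. It combines a hyperplane restriction theorem valid on every smooth variety with a stationarity argument and a hierarchy of collisions.
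\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset\PP^N$ be a projective variety, $M\subset H^0(\OO_X(d))$ a linear system and $Y\subset X$ a closed subscheme. One says that $Y$ imposes conditions of \emph{maximal rank} on $M$ if the restriction map
$$M\longrightarrow H^0(\OO_Y(d))$$
is injective or surjective. For the complete linear systems on $\PP^n$ this is \emph{good postulation}. The postulation problem asks whether it holds when the components of $Y$ are chosen generically.

In dimension zero there is a general answer. Alexander and Hirschowitz \cite{AH} proved that, on any projective variety, generic fat points of bounded multiplicity have maximal rank in all large degrees. The bound on the degree does not depend on the number of points, and this is what separates the statement from Serre vanishing.

In positive dimension the model is the theorem of Hartshorne and Hirschowitz \cite{HH} that generic lines in $\PP^n$, $n\geq3$, have good postulation. Carlini, Catalisano and Geramita \cite{CCG1} conjectured the same for generic disjoint linear spaces of any dimensions; see \cite{CCG1,Bal,AC} for work in this direction. A second line of research fixes a non-reduced scheme $Z$ and asks whether generic lines impose the expected conditions on the forms through $Z$. This is settled when $Z$ is a fat point \cite{CCG4,AB,B1}. Aladpoosh \cite{Al} settled it for a double line, and conjectured the answer for a fat linear space. For a line of multiplicity $m$ in $\PP^3$, the answer was obtained in \cite{BDSSS} in degrees $d\geq3\binom{m+1}{3}$. Ballico \cite{B2} treated $a\geq4$ double lines in $\PP^3$ in degrees $d\geq 3a+2$.

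These proofs use the Horace method on hyperplanes and quadrics. They depend on the geometry of $\PP^n$ and on the particular scheme $Z$. We show that in large degree neither is needed. The role of linear spaces is played by linear sections of $X$, and we write $mV$ for the subscheme of $X$ defined by $\II_V^m$.

\begin{thm}\label{main}
Let $X\subset\PP^N$ be a smooth irreducible projective variety of dimension $n$ in characteristic zero. Let $r,m\geq1$ and $n\geq2r+2$. There is a constant $C=C(X,r,m)$ with the following property.

Let $d\geq C$. Let $Z\subset X$ be any closed subscheme, possibly empty, contained in $r+1$ hypersurfaces of degree at most $d/C$ that meet $X$ in codimension $r+1$. Let
$$Y=m_1V_1+\cdots+m_sV_s,\qquad 1\leq\dim V_i\leq r,\quad 1\leq m_i\leq m,$$
where $s$ is arbitrary and the $V_i$ are generic linear sections of $X$. Then
$$H^0(\II_Z(d))\longrightarrow H^0(\OO_Y(d))$$
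has maximal rank in each of the following cases:
\begin{itemize}
\item[(i)] $Y$ is reduced;
\item[(ii)] $\sum_{m_i=1}h^0(\OO_{V_i}(d))\geq d^{\,n-1/2}$;
\item[(iii)] $|h^0(\II_Z(d))-h^0(\OO_Y(d))|\geq Cd^{2r}$.
\end{itemize}
In case {\rm(iii)} it is enough to assume $n\geq2r+1$.
\end{thm}

The system $H^0(\II_Z(d))$ has dimension of order $d^n$. So (ii) asks that the reduced components supply a proportion of the conditions that tends to zero. The scheme $Z$ need not be generic, reduced or linear, and it may vary with $d$. The linear relation between $d$ and the degrees of the equations of $Z$ is of the correct order (Remark \ref{sharp}). We know of no earlier maximal rank theorem for positive-dimensional conditions on an arbitrary ambient variety, or with an arbitrary fixed scheme $Z$.

For $X=\PP^n$, $n\geq4$, the theorem gives the conjecture of \cite{Al} in degrees at least a constant times the multiplicity. It also gives the conjecture of \cite{CCG1} in large degree, when all components but one have dimension at most $(n-2)/2$. It does not settle either conjecture in full: the constant $C$ is not made explicit, and for $n=2r+1$ we prove only (iii).

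Three earlier ideas enter the proof. We use the stationarity argument of \AA dlandsvik \cite{Ad} and Nenashev \cite{Ne}, as developed by Blomenhofer and Casarotti \cite{BC,BC2} for irreducible representations. Their method is what gives (iii) when $X=\PP^n$ and $Z=\emptyset$. In general no group acts, and we replace irreducibility by a new inequality in the spirit of Green's restriction theorem \cite{Gr}. Its proof uses differentiation with respect to a parameter, as in \cite{Gr,EKL}. Finally, stationarity by itself always leaves an error term. We remove it with collisions of pairs of sections, which descend from the degenerate conics of \cite{HH} and the sundials of \cite{CCG3}.

\subsubsection*{The structure of the paper}
Section \ref{bg} fixes notation and constructs the collisions. Section \ref{out} translates Theorem \ref{main} into linear algebra and explains the strategy. Section \ref{res} proves the restriction theorem. Section \ref{away} proves case (iii), and Section \ref{crit} proves cases (i) and (ii). Consequences are collected in Section \ref{cons}. The Appendix contains a counting lemma.

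\section{Background}\label{bg}

\subsection{Notations}
The ground field $\Bbbk$ is algebraically closed of characteristic zero. Put
$$A_i=H^0(\OO_X(i)),\qquad A=\bigoplus_{i\geq0}A_i,\qquad h_X(i)=\dim A_i,$$
and let $\Lambda\subset A_1$ be the space of linear forms. A linear section $V$ of dimension $v$ is the zero scheme of $n-v$ elements of $\Lambda$. For $v\geq1$ a generic one is smooth and irreducible, with conormal bundle $\OO_V(-1)^{n-v}$.

Each generic construction below involves finitely many coherent sheaves. Serre vanishing at the generic point of the parameter space gives a degree beyond which they have no higher cohomology and are globally generated. For each such degree this remains true on a dense open set. We use this without further comment.

For $d$ large we let
$$E(jV)=H^0(\OO_{jV}(d))^*\subset A_d^*$$
be the annihilator of $H^0(\II_V^j(d))$.

\subsection{A preliminary lemma}
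We need the defect form of Rado's theorem; see \cite[\S11.2]{Ox}.

\begin{lem}\label{rado}
Let $S_1,\dots,S_q$ be non-empty finite subsets of a vector space. One can choose $c_i\in S_i$ so that
$$\dim\langle c_1,\dots,c_q\rangle\ \geq\ \min_{T\subset\{1,\dots,q\}}\Big(\dim\Big\langle\bigcup_{i\in T}S_i\Big\rangle+q-|T|\Big).$$
\end{lem}

\subsection{A degeneration approach}
We let two sections collide so that a small part of the conditions they impose can still move while the rest stays fixed.

\begin{prop}\label{coll}
Let $v\geq1$, $n\geq2v+2$ and $0\leq w\leq v$. For $d$ large there are irreducible varieties $\Theta$ and $U$, a dominant map $\theta\mapsto V_\theta$ from $\Theta$ to the family of $v$-dimensional linear sections, and subspaces
$$B_\theta\subset E_{\theta,y}\subset E(2V_\theta),\qquad(\theta,y)\in\Theta\times U\ \text{generic},$$
with the following properties.
\begin{itemize}
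\item[(a)] $E_{\theta,y}$ is a limit, in the Grassmannian, of spaces $E(V)\oplus E(V')$ with $V,V'$ generic of dimension $v$.
\item[(b)] The number $\kappa_w=\dim E_{\theta,y}/B_\theta$ lies between two positive constant multiples of $d^w$, and $\kappa_0=1$.
\item[(c)] $E_{\theta,y}\cap E_{\theta,y'}=B_\theta$ for generic $\theta,y,y'$.
\end{itemize}
\end{prop}

We call $E_{\theta,y}$ a \emph{$w$-collision}.

\begin{proof}
Put $b=n-v$, $V=\{g_1=\cdots=g_b=0\}$ and $k=h^0(\OO_V(d))$. Every $F\in H^0(\II_V(d))$ can be written $\sum g_jG_j$. The map $F\mapsto(F_1,\dots,F_b)$, where $F_j=G_j|_V$, is a well-defined surjection onto $H^0(\OO_V(d-1))^b$ with kernel $H^0(\II_V^2(d))$. For $\ell\in\Lambda^b$ let
$$N(\ell)=\Big\{F\in H^0(\II_V(d)):\ \sum\ell_jF_j=0\Big\}.$$
For generic $\ell$ the $\ell_j$ have no common zero on $V$, so $N(\ell)$ has codimension $2k$ in $A_d$.

Consider the family $V_z=\{g_j=z\ell_j\text{ for all }j\}$, which is smooth near $z=0$. Let $F(z)=\sum g_jG_j(z)$ be a family of forms vanishing on $V\cup V_z$. On the total space of the $V_z$ it equals $z\sum\ell_jG_j(z)$. Dividing by $z$ gives $F(0)\in N(\ell)$. Comparing codimensions, $N(\ell)$ is the limit of $H^0(\II_{V\cup V_z}(d))$. We now specialize $\ell$.

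\emph{Case $w\geq1$.} Put $c=v-w$. Let $\theta=(g,\ell_1,\dots,\ell_c)$ and $y=(\ell_{c+1},\dots,\ell_b)$ be generic, and let $\Gamma\subset V$ be the $w$-dimensional section $\ell_1=\cdots=\ell_c=0$. As $z\to0$, the limit of $N(\ell_1,\dots,\ell_c,z\ell_{c+1},\dots,z\ell_b)$ satisfies
\begin{equation}\label{c1}
F|_V=0,\qquad\sum_{j\leq c}\ell_jF_j=0\ \text{ on }V,\qquad\sum_{j>c}\ell_jF_j=0\ \text{ on }\Gamma.
\end{equation}
The last equation is obtained by restricting to $\Gamma$ and dividing by $z$. Let $B_\theta$ be spanned by the first two groups of linear conditions in \eqref{c1}, and $E_{\theta,y}$ by all three. With $\kappa_w=h^0(\OO_\Gamma(d))$ we have $\dim B_\theta=2k-\kappa_w$.

The second group does not involve the $F_j$ with $j>c$. A generic $2\times(b-c)$ matrix of linear forms drops rank in codimension $b-c-1=n-2v+w-1>w$, and so nowhere on $\Gamma$. Therefore two generic choices $y,y'$ define a surjection
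$$H^0(\OO_V(d-1))^{b-c}\longrightarrow H^0(\OO_\Gamma(d))^2 .$$
This gives (b) and (c). It also gives $\dim E_{\theta,y}=2k$, and hence (a).

\emph{Case $w=0$.} Let $\theta=(P,g,\ell)$, where $P\in X$ is generic and the $g_j,\ell_j$ are generic linear forms vanishing at $P$. Since $b>v$, the $\ell_j$ generate the ideal sheaf of $P$ in $V$. Let $y=\ell'\in\Lambda^b$ be generic. As $z\to 0$, the limit of $N(\ell+z\ell')$ satisfies
$$F|_V=0,\qquad\sum\ell_jF_j=0\ \text{ on }V,\qquad\sum\ell_j'(P)F_j(P)=0 .$$
Define $B_\theta$ and $E_{\theta,y}$ as before. Then $\dim B_\theta=2k-1$.

Trivialize $\OO_V(1)$ near $P$, and consider the vectors $a\in\Bbbk^b$ with $\sum a_j\,d\ell_j=0$ in $T_P^*V$. They form a space of dimension $b-v\geq2$. Each of them is the value at $P$ of a local syzygy of the $\ell_j$, and so, for $d$ large, of a global syzygy $(F_j)$. Two generic functionals $a\mapsto\sum\ell_j'(P)a_j$ are independent on this space. This gives (b), (c) and then (a).
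\end{proof}

\section{Outline of the proof of Theorem \ref{main}}\label{out}

\subsection{Rephrasing Theorem \ref{main}}
We may assume $m\geq2$. Let $I\subset A$ be the ideal of the $r+1$ hypersurfaces in the statement. We only use that $M=H^0(\II_Z(d))$ satisfies
\begin{equation}\label{M}
\begin{gathered}
I_d\subset M\subset A_d,\text{ where $I$ is generated in degrees at most $\varepsilon d$}\\
\text{and its zero locus has codimension greater than $r$.}
\end{gathered}
\end{equation}
The constant $\varepsilon>0$ is fixed in Corollary \ref{hall}. Put $\mu=\dim M$; it is of order $d^n$. By that corollary, $E(jV)$ maps injectively to $M^*$ for generic $V$ with $1\leq\dim V\leq r$ and $j\leq m$. From now on we regard it as a subspace of $M^*$.

A \emph{family} is a rational map from an irreducible variety to a Grassmannian of subspaces of $M^*$. A \emph{configuration} $\CC$ is a finite list of members of families, with independent generic parameters. We write $\|\CC\|$ for the sum of their dimensions and $\langle\CC\rangle$ for their span. We say that $\CC$ is \emph{independent} if $\dim\langle\CC\rangle=\|\CC\|$, and \emph{spanning} if $\langle\CC\rangle=M^*$. It has \emph{maximal rank} if it is one or the other. By duality, Theorem \ref{main} asserts that $E(m_1V_1),\dots,E(m_sV_s)$ has maximal rank.

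Fix $v$ with $1\leq v\leq r$, and put
$$p=d^{\,n-v-2/3}.$$

\begin{defn}
The \emph{standard} families are the $E(jV)$ with $1\leq\dim V\leq r$ and $j\leq m$. An \emph{auxiliary} family is any family of subspaces $E_\theta\subset E(2V_\theta)$ such that $\theta\mapsto V_\theta$ dominates the family of $v$-dimensional sections.

A configuration is \emph{$t$-controlled} if it consists of any number of standard members, and of at most $tp$ members taken from at most $t$ auxiliary families. For $0\leq w\leq v+1$, it is \emph{$(t,w)$-prepared} if moreover it contains at least $p/t$ of the $w'$-collisions for each $w'$ with $w\leq w'\leq v$.
\end{defn}

Below, constants and the symbols $O$, $o$ and ``$d$ large'' depend only on $X,r,m,t$. They never depend on $M$ or on the auxiliary families.

\begin{thm}\label{th2}
Let $t\geq1$ and let $d$ be large.
\begin{itemize}
\item[(A)] If $n\geq2r+1$, there is a constant $C$ such that every $t$-controlled configuration with $\big|\|\CC\|-\mu\big|\geq Cd^{2r}$ has maximal rank.
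\item[(B)] If $n\geq2r+2$, every $(t,0)$-prepared configuration has maximal rank.
\end{itemize}
\end{thm}

\begin{proof}[Theorem \ref{th2} implies Theorem \ref{main}]
Case (iii) is (A). In case (ii) there is a dimension $v$ for which the number of reduced components is at least a constant times $d^{n-v-1/2}$. For large $d$ this exceeds $2(v+1)\lceil p\rceil$. Using Proposition \ref{coll}(a), degenerate $\lceil p\rceil$ pairs of these components to $w$-collisions, for each $w=0,\dots,v$. The result is $(2r+2,0)$-prepared, and $\|\CC\|$ is unchanged. It has maximal rank by (B), and so does the original configuration by semicontinuity. Finally, a reduced $Y$ that does not satisfy (ii) satisfies (iii).
\end{proof}

\subsection{Strategy of the proof}
If a configuration is far from maximal rank, stationarity produces a fixed proper subspace of $M^*$ that meets the generic members too much. The restriction theorem shows that no such subspace exists. This proves (A).

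The error $d^{2r}$ in (A) is the number of members that stationarity consumes, times their dimension. Applied to the moving part of a $w$-collision, the argument consumes only $O(d^w)$ members. So the collisions reduce the error in turn to $d^{r+v},d^{r+v-1},\dots,d^{r+1}$. At each step, property (c) and the preceding error bound give the contradiction. Each $0$-collision offers a choice between two vectors, and Rado's theorem then removes the error completely.

\section{A restriction theorem}\label{res}

For a subspace $W\subset A_d$ and a homogeneous ideal $I\subset A$, put
$$\rho(W)=\frac{\dim A_d/W}{h_X(d)},\qquad\rho_I(W)=\frac{\dim I_d/(I_d\cap W)}{h_X(d)}.$$
Given $v$ and $m$, let $V$ be a generic section of dimension $v$, and put
$$\sigma(W)=\frac{\dim\operatorname{coker}\big(W\to H^0(\OO_{mV}(d))\big)}{h^0(\OO_{mV}(d))}.$$

\begin{thm}\label{green}
Let $X$ be smooth and irreducible of dimension $n$, and let $1\leq v<n$ and $m\geq1$. There are $\eta,\varepsilon\in(0,1)$ such that the following hold for all large $d$ and all $W\subset A_d$, with $\rho=\rho(W)$.
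\begin{itemize}
\item[(a)] $\sigma(W)\leq\rho-\eta\rho(1-\rho)$.
\item[(b)] Suppose that $\rho\leq\varepsilon$, that $I$ is generated in degrees at most $\varepsilon d$, and that its zero locus has dimension less than $n-v$. Then $\sigma(W)\leq(1-\eta)\rho_I(W)$.
\end{itemize}
\end{thm}

\begin{proof}
We use induction on $n-v$, over all algebraically closed fields of characteristic zero. The induction only requires the inequalities with $\eta=0$. These hold for $n=v$, where $mV=X$ and $\sigma=\rho$. Indeed, in (b) the ideal $I$ then has no zeros, so it contains $n+1$ forms of degree $u=\lfloor\varepsilon d\rfloor$ with no common zero. Their Koszul complex gives $I_d=A_d$ once $d-(n+1)u$ is large.

\emph{Step 1: slicing $W$.} Let $\lambda_\alpha$ be a basis of $\Lambda$, let $u_\alpha$ be indeterminates, and let $L$ be the algebraic closure of $\Bbbk(u_\alpha)$. Extend scalars to $L$, and let $H\subset X_L$ be the zero locus of $\xi=\sum u_\alpha\lambda_\alpha$. It is smooth and irreducible. Its section ring $A'=\bigoplus_{i\geq 0} H^0(\OO_H(i))$ is a domain. For $0\leq i\leq d$ put
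$$J_i=\{G|_H:\ G\in A_i\otimes L,\ \xi^{d-i}G\in W\otimes L\}\subset A'_i,$$
and put $J_i=A_i'$ for $i>d$. Filtering by powers of $\xi$ gives
\begin{equation}\label{sum}
\dim W=\sum_{i=0}^d\dim J_i .
\end{equation}

The derivation $\partial=\partial/\partial u_\alpha$ extends to $L$ and preserves $W\otimes L$. For $i<d$,
$$\partial(\xi^{d-i}G)=\xi^{d-i-1}\big((d-i)\lambda_\alpha G+\xi\,\partial G\big).$$
Hence $\Lambda J_i\subset J_{i+1}$.

Take $V$ generic in $H$. The powers of $\xi$ filter $\OO_{mV}(d)$, and the $j$-th quotient is the sheaf $\OO_{(m-j)V}(d-j)$ formed in $H$. The image of $W\otimes L$ induces on this quotient a subspace that contains the image of $J_{d-j}$. Therefore
\begin{equation}\label{avg}
\sigma(W)\leq\sum_{j=0}^{m-1}\omega_j\,\sigma_j .
\end{equation}
Here $\sigma_j$ is the invariant $\sigma$ of $J_{d-j}$ on $H$ for multiplicity $m-j$. The weights $\omega_j$ are the relative dimensions of the spaces of sections of the quotients. They sum to $1$ and are bounded below by a positive constant.

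Choose a linear Noether normalization $S=L[x_1,\dots,x_n]\subset A'$, and let $e$ be the rank of $A'$ over $S$. Fix $a$ so large that:
\begin{itemize}
\item for $i\geq a$, the space $A_i'$ is spanned by products of linear forms, and $A'_{i+1}=S_1A'_i$;
\item the torsion-free $S$-module $A'$ embeds in a sum of copies of $S(a)$.
\end{itemize}
Note that $h_X(d)=(1+o(1))\,\frac dn\,h_H(d)$. Put
$$\gamma=\frac1{2n(e+1)},\qquad i_0=\lfloor\gamma d\rfloor .$$

\emph{Step 2: the case $J_{i_0}=0$.} Since $A'$ is a domain, $\dim J_i$ is nondecreasing, and $J_i=0$ for $i\leq i_0$. Fix $j<m$. By Lemma \ref{count}(i),
$$\dim J_i\leq\frac{\dim S_{i+a}}{\dim S_{d-j+a}}\,\dim J_{d-j}\qquad(i\leq d-j).$$
Summing and using \eqref{sum},
$$\dim W\leq(1-\gamma^n+o(1))\,\tfrac dn\,\dim J_{d-j}+j\dim J_d .$$
With $\tau_j=1-\rho(J_{d-j})$, this reads
$$1-\rho\leq(1-\gamma^n+o(1))\,\tau_j+O(\tau_0/d).$$
Average with the weights $\omega_j$. The last term is absorbed, because $\omega_0$ is bounded below. By induction $\tau_j\leq1-\sigma_j$. So \eqref{avg} gives
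$$1-\rho\leq(1-\gamma^n+o(1))(1-\sigma(W)).$$
For large $d$ we conclude that
\begin{equation}\label{caseA}
1-\sigma(W)\geq(1+\gamma^n/2)(1-\rho)\qquad\text{and}\qquad\rho>\gamma^n/2 .
\end{equation}

\emph{Step 3: the case $J_{i_0}\neq0$.} Let $I\subset A$ be any ideal generated in degrees at most $i_0$; we allow $I=A$. Let $I'\subset A'$ be the ideal it generates. For $i\geq i_0+a$, the space $I'_i$ is the image of $I_i\otimes L$, and $I'_{i+1}=S_1I'_i$. Consider the $S$-module
$$Q=\bigoplus_{i\geq i_0+a}I'_i/(I'_i\cap J_i).$$
The slices of $W+I_d$ contain $J_i+I_i'$ for $i_0+a\leq i\leq d$. Applying \eqref{sum} to $W+I_d$ and to $W$ gives
\begin{equation}\label{Q}
\sum_i\dim Q_i\leq\dim I_d/(I_d\cap W).
\end{equation}

Take $0\neq f\in J_{i_0}$. Then $fA'_i\subset J_{i_0+i}$ for $i\geq a$. The norm of $f$ is a nonzero form in $S\cap fA'$ of degree $ei_0$, and so it annihilates $Q$. After a linear change of variables it is monic in $x_n$. Hence $Q$ is generated over $L[x_1,\dots,x_{n-1}]$ in degrees at most $(e+1)i_0+a\leq d/2n+a$. By Lemma \ref{count}(ii), for $j<m$,
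$$\sum_i\dim Q_i\geq\Big(1-\frac1{2n}-o(1)\Big)\frac d{n-1}\dim Q_{d-j}=\Big(\frac{2n-1}{2n-2}-o(1)\Big)\frac dn\dim Q_{d-j}.$$
Together with \eqref{Q}, this gives for large $d$
\begin{equation}\label{caseB}
\rho_{I'}(J_{d-j})\leq\Big(1-\frac1{2n}\Big)\rho_I(W).
\end{equation}

\emph{Step 4: conclusion.} Put $\eta=\gamma^n/2$, so $\eta\leq 1/2n$. If $J_{i_0}=0$, then (a) follows from \eqref{caseA}. Otherwise \eqref{caseB} with $I=A$ gives $\rho(J_{d-j})\leq(1-\eta)\rho$. Induction and \eqref{avg} then give $\sigma(W)\leq(1-\eta)\rho$, which implies (a).

For (b), take $\varepsilon$ at most $\eta$ and at most half of the corresponding constants for $H$. Then $J_{i_0}\neq0$ by \eqref{caseA}, and so $\rho(J_{d-j})\leq\varepsilon$. The zero locus of $I'$ has dimension less than $n-1-v$. By induction $\sigma_j\leq\rho_{I'}(J_{d-j})$. Now \eqref{caseB} and \eqref{avg} give (b).
\end{proof}

\begin{cor}\label{hall}
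There are $\eta,\varepsilon\in(0,1)$ such that the following holds for large $d$ and every $M$ as in \eqref{M}. Let $V$ be generic with $1\leq\dim V\leq r$, and let $j\leq m$. Then $E=E(jV)$ maps injectively to $M^*$. Moreover, if $P\subset M^*$ is a fixed subspace of dimension $\rho\mu$, then
$$\dim(P\cap E)\leq\big(\rho-\eta\rho(1-\rho)\big)\dim E .$$
\end{cor}

\begin{proof}
Let $\eta_1,\varepsilon_1$ be constants of Theorem \ref{green} that are valid for all the pairs $(\dim V,j)$. Put $\eta=\eta_1/2$ and $\varepsilon=\eta_1\varepsilon_1/8n$. Since $I$ contains a nonzero form of degree at most $\varepsilon d$, we have $\mu=(1-\lambda)h_X(d)$ with $\lambda\leq2n\varepsilon=\eta_1\varepsilon_1/4$.

Let $W\subset M$ be the annihilator of $P$, and put $\rho_0=\rho(W)$. Then $1-\rho_0=(1-\lambda)(1-\rho)$ and $\rho_I(W)\leq\rho\leq\rho_0$. If $\rho_0\leq\varepsilon_1$, then Theorem \ref{green}(b) gives $\sigma(W)\leq(1-\eta_1)\rho$. Otherwise $\eta_1\rho_0\geq4\lambda$, and Theorem \ref{green}(a) gives
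$$1-\sigma(W)\geq(1-\rho)(1-\lambda)(1+\eta_1\rho_0)\geq(1-\rho)(1+\eta\rho).$$
In both cases $\sigma(W)\leq\rho-\eta\rho(1-\rho)$. Taking $P=0$ gives the injectivity. In general we then have $\dim(P\cap E)=\sigma(W)\dim E$.
\end{proof}

\section{Proof away from the critical value}\label{away}

An \emph{extension} of a configuration $\CC$ is obtained by adding new generic members of families that already occur in $\CC$. A \emph{test} is a pair of families $B_\zeta\subset E_\zeta$ with a common parameter $\zeta$. Its \emph{size} is $\dim E_\zeta/B_\zeta$. For $\zeta$ generic and independent of the parameters of $\CC$, put
$$K(\CC,\zeta)=\big(E_\zeta\cap(B_\zeta+\langle\CC\rangle)\big)/B_\zeta .$$
The following is the stationarity argument of \cite{Ad,Ne,BC}, in the form we need.

\begin{lem}\label{stat}
Given finitely many tests of total size $j$, there is an extension $\CC'$ of $\CC$ by at most $j$ members such that, for each test, $K(\CC',\zeta)$ depends only on $\zeta$.
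\end{lem}

\begin{proof}
Adding a member can only enlarge the spaces $K$. Add members one at a time for as long as some addition enlarges one of them. This stops after at most $j$ steps, at a configuration $\CC'$.

Take any member of $\CC'$, and add a second member of the same family. The spaces $K$ do not change. By symmetry, they do not change if we then delete the first member. So they are independent of the parameter of each member.
\end{proof}

We call $\CC$ \emph{$j$-sharp} if it is independent, or has a spanning extension by at most $j$ members. Let $\CC^-$ be obtained from $\CC$ by deleting $j$ members of each family, or all of them if there are fewer than $j$.

\begin{lem}\label{sharpl}
There is a constant $C$ with the following property. If $\CC$ is $t$-controlled, $\CC$ and $\CC^-$ are $j$-sharp, and $\big|\|\CC\|-\mu\big|\geq Cjd^r$, then $\CC$ has maximal rank.
\end{lem}

\begin{proof}
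There are at most $rm+t$ families, and their members have dimension $O(d^r)$. If $\|\CC\|\leq\mu-Cjd^r$, no extension by $j$ members can span, so $\CC$ is independent. If $\|\CC\|\geq\mu+Cjd^r$, then $\|\CC^-\|>\mu$. So $\CC^-$ has a spanning extension by at most $j$ members. Each family that occurs in $\CC^-$ has $j$ further members in $\CC$. Thus this extension can be formed inside $\CC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}{\rm(A)}]
By Lemma \ref{sharpl}, it suffices to show that every $t$-controlled $\CC$ is $O(d^r)$-sharp. Apply Lemma \ref{stat} to the tests $0\subset E_\zeta$, one for each family in $\CC$. We get an extension $\CC'=(E_1,\dots,E_q)$ by $O(d^r)$ members, and spaces $K(\zeta)\subset E_\zeta$ that depend only on $\zeta$. Let $P$ be the span of all the $K(\zeta)$, over all the tests and generic $\zeta$. It is a fixed subspace, and it lies in the span of every generic copy of $\CC'$.

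Let $K_i\subset E_i\cap P$ be the space $K(\zeta)$ at the parameter of $E_i$. Replace $E_i$ in $\CC'$ by a new generic member of its family. The span of the resulting copy of $\CC'$ contains $P+\sum_{l\neq i}E_l$, and it meets $E_i$ in $K_i$. Hence
$$E_i\cap\Big(P+\sum_{l\neq i}E_l\Big)=K_i=E_i\cap P .$$
So the spaces $E_i/K_i$ are independent in $M^*/P$. Since $P\subset\sum E_i$, it follows that $P=\sum K_i$.

If $P=0$, then $\CC'$ is independent. If $P=M^*$, then $\CC'$ is spanning. Suppose therefore that $\dim P=\rho\mu$ with $0<\rho<1$. Let $\beta\mu$ be the total dimension of the standard members of $\CC'$. Corollary \ref{hall} and the independence of the $E_i/K_i$ give
$$(1-\rho)\mu\geq\beta\mu(1-\rho)(1+\eta\rho),\qquad\text{that is,}\qquad\beta\leq\frac1{1+\eta\rho}.$$
An auxiliary member lies in some $E(2V)$ with $V$ generic. So, by the same corollary, it meets $P$ in dimension $O(\rho d^v)$. There are at most $tp+O(d^r)=o(d^{n-v})$ such members. Hence $P=\sum K_i$ gives
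$$\rho\mu\leq\beta\mu\rho(1-\eta+\eta\rho)+\rho\cdot o(\mu).$$
Combining the two inequalities,
$$1\leq\frac{1-\eta+\eta\rho}{1+\eta\rho}+o(1)\leq1-\frac\eta2+o(1),$$
which is false for large $d$.
\end{proof}

\section{Proof near the critical value}\label{crit}

Now $n\geq2r+2$, so $p\geq d^{r+4/3}$. Put
$$e_{v+1}=d^{2r},\qquad e_w=d^{r+w}\quad(1\leq w\leq v).$$
Since $pd^v=d^{n-2/3}$, we have
\begin{equation}\label{small}
d^r=o(p),\qquad e_{w+1}=o(p\kappa_w)\quad(0\leq w\leq v).
\end{equation}

\subsection{Reducing the error}

\begin{prop}\label{desc}
For $1\leq w\leq v+1$ and $t\geq1$ there is a constant $C$ such that, for large $d$, every $(t,w)$-prepared configuration with $\big|\|\CC\|-\mu\big|\geq Ce_w$ has maximal rank.
\end{prop}

\begin{proof}
We use descending induction on $w$, for all $t$ at once. The case $w=v+1$ is Theorem \ref{th2}(A). Let $w\leq v$ and $\kappa=\kappa_w$. We show that every $(t,w)$-prepared $\CC$ is $(\kappa+1)$-sharp. This suffices by Lemma \ref{sharpl}, since $\CC^-$ is $(2t,w)$-prepared and $\kappa d^r=O(e_w)$.

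By induction there is a number $\Delta=O(e_{w+1})$ such that $(t+1,w+1)$-prepared configurations have maximal rank whenever their total dimension differs from $\mu$ by at least $\Delta$. This applies to all the configurations considered below. In particular we may assume that $\|\CC\|<\mu+\Delta$.

Apply Lemma \ref{stat} to the single test $B_\theta\subset E_{\theta,y}$ given by the $w$-collisions. We obtain an extension $\CC'$ by at most $\kappa$ members, and a subspace $K(\theta,y)\subset E_{\theta,y}/B_\theta$ that depends only on $(\theta,y)$. Let $\delta$ be its dimension, and let $\K(\theta,y)$ be its preimage in $E_{\theta,y}$.

Add one more $w$-collision to $\CC'$ to get $\CC''$. Let $E_{\theta_i,y_i}$, $1\leq i\leq q$, be the $w$-collisions of $\CC''$, so $q\geq p/t$. Deleting any one of them leaves a generic copy of $\CC'$. Therefore:
\begin{itemize}
\item[$(*)$] in any linear relation among the members of a generic copy of $\CC''$, the component in $E_{\theta_i,y_i}$ lies in $\K(\theta_i,y_i)$.
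\end{itemize}
Let $\CC_0$ be obtained from $\CC''$ by replacing each $E_{\theta_i,y_i}$ by $B_{\theta_i}$, and put $G=\mu-\|\CC_0\|$. By \eqref{small}, for large $d$,
$$G\geq q\kappa-\Delta-O(\kappa d^r)\geq3\Delta+4\kappa .$$
In particular $\CC_0$ is independent. If $\delta=0$, then $(*)$ shows that $\CC''$ is independent, and so is $\CC$.

Suppose that $\delta>0$, and put
$$R=\langle\CC_0\rangle+\sum_i\K(\theta_i,y_i).$$
Then $R\subset\langle\CC''\rangle$ and
\begin{equation}\label{R}
\dim R\leq\|\CC_0\|+q\delta .
\end{equation}
Choose new generic parameters $y_i'$. We claim that $\K(\theta_i,y_i')\subset R$. By definition, an element of $\K(\theta_i,y_i')$ is the sum of an element of $B_{\theta_i}$ and of elements of the other members of $\CC''$. This is a relation in the generic copy of $\CC''$ in which $y_i$ is replaced by $y_i'$. By $(*)$, its component in $E_{\theta_l,y_l}$ lies in $\K(\theta_l,y_l)$ for every $l\neq i$. The claim follows.

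The spaces
$$B^+_{\theta,y,y'}=\K(\theta,y)+\K(\theta,y')$$
form an auxiliary family. By Proposition \ref{coll}(c) they have dimension $\dim B_\theta+2\delta$. For $0\leq x\leq q$, let $\CC_x$ be obtained from $\CC_0$ by replacing $x$ of the $B_{\theta_i}$ by $B^+_{\theta_i,y_i,y_i'}$. Then
$$\|\CC_x\|=\mu-G+2\delta x,\qquad\langle\CC_x\rangle\subset R .$$
If $2\delta q\geq G+\Delta$, then $\CC_q$ is spanning. So $\CC''$ is spanning, and $\CC$ is $(\kappa+1)$-sharp.

Otherwise take $x=\lfloor q/2\rfloor+1$. Then
$$q\delta<2\delta x\leq q\delta+2\kappa<\tfrac12(G+\Delta)+2\kappa\leq G-\Delta .$$
So $\CC_x$ is independent, and $\dim R\geq\|\CC_0\|+2\delta x>\|\CC_0\|+q\delta$. This contradicts \eqref{R}.
\end{proof}

\subsection{Removing the error}

\begin{proof}[Proof of Theorem \ref{th2}{\rm(B)}]
Let $\CC$ be $(t,0)$-prepared, and let $\Delta=O(e_1)$ be the bound of Proposition \ref{desc} for $(t+1,1)$-prepared configurations. We may assume that $\big|\|\CC\|-\mu\big|<\Delta$. Let $E_{\theta_i,y_i}$, $1\leq i\leq q$, be the $0$-collisions of $\CC$. By \eqref{small}, $q\geq4\Delta+4$ for large $d$.

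Replace each of them by $B_{\theta_i}$ to obtain $\CC_0$, and put $G=\mu-\|\CC_0\|$. Then $|G-q|<\Delta$. So $\CC_0$ is independent, and $M^*/\langle\CC_0\rangle$ has dimension $G$.

Choose new generic $y_i'$. Let $a_i$ and $a_i'$ be the images in $M^*/\langle\CC_0\rangle$ of generators of the one-dimensional spaces $E_{\theta_i,y_i}/B_{\theta_i}$ and $E_{\theta_i,y_i'}/B_{\theta_i}$. For $T\subset\{1,\dots,q\}$ put
$$f(T)=\dim\langle a_i,a_i':i\in T\rangle .$$
The spaces $E_{\theta,y}+E_{\theta,y'}$ form an auxiliary family of dimension $\dim B_\theta+2$. Substitute them for the $B_{\theta_i}$ with $i\in T$, and apply Proposition \ref{desc}. There are three cases.
\begin{itemize}
\item If $2|T|\leq G-\Delta$, then $f(T)=2|T|$.
\item If $2|T|\geq G+\Delta$, then $f(T)=G$.
\item Otherwise, passing to a subset of $T$ gives $f(T)\geq G-\Delta-2$, while
$$q-|T|\geq q-\tfrac12(G+\Delta)\geq\tfrac q2-\Delta\geq\Delta+2 .$$
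\end{itemize}
In every case $f(T)+q-|T|\geq\min\{q,G\}$. By Lemma \ref{rado} we can choose one of $a_i,a_i'$ for each $i$ so that the chosen vectors span a space of dimension at least $\min\{q,G\}$. The corresponding choice of $y_i$ or $y_i'$ is a generic copy of $\CC$. Its span has dimension at least
$$\|\CC_0\|+\min\{q,G\}=\min\{\|\CC\|,\mu\}.$$
This proves (B), and with it Theorem \ref{main}.
\end{proof}

\section{On the conjectures, and other consequences}\label{cons}

\subsection{Consequences of Theorem \ref{main}}
Throughout this subsection $n\geq2r+2$.

\begin{cor}
There is a number $s_0=s_0(X,r)$ such that a generic union of $s\geq s_0$ linear sections of $X$, of dimensions between $1$ and $r$, has maximal rank with respect to $\OO_X(d)$ for every $d\geq0$.
\end{cor}

\begin{proof}
For $d\geq C$ this is Theorem \ref{main}(i). For $d<C$ the restriction map is injective once $s\geq h_X(d)$, since each component passes through a generic point. For a given family of unions only finitely many degrees need to be considered, by Serre vanishing.
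\end{proof}

\begin{cor}
For given dimensions between $1$ and $r$ and multiplicities at most $m$, there is at most one degree $d\geq C'(X,r,m)$ in which a generic union $Y$ of fat linear sections fails to have maximal rank with respect to $\OO_X(d)$.
\end{cor}

\begin{proof}
Put $\varphi(d)=h^0(\OO_Y(d))/h_X(d)$. By Theorem \ref{main}(iii), failure in degree $d$ forces $|\varphi(d)-1|=O(d^{-2})$. The Hilbert polynomials of the components belong to a finite set, and have degree at most $r\leq n-2$. So $\varphi(d+1)\leq(1-1/d)\varphi(d)$ for large $d$, uniformly in $Y$. Hence failure cannot occur in two large degrees.
\end{proof}

\begin{cor}\label{pn}
Let $\Pi\subset\PP^n$ be a linear space of dimension less than $n-r$, and let $m\geq1$ be arbitrary. The union of $m\Pi$ and any number of generic linear spaces of dimension at most $r$ has good postulation in every degree $d\geq C(n)\,m$.
\end{cor}

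\begin{proof}
The scheme $Z=m\Pi$ lies in the hypersurfaces $x_0^m=\cdots=x_r^m=0$, for independent linear forms $x_i$ that vanish on $\Pi$. It imposes independent conditions in degrees $d\geq m$. Apply Theorem \ref{main}(i) to the components of positive dimension. Generic points impose conditions of maximal rank on any linear system, so they can be added at the end.
\end{proof}

For $r=1$ this is \cite[Conjecture 1.2]{Al} in the range $n\geq4$, $d\geq C(n)m$. For $m=1$ it is the conjecture of \cite{CCG1} in large degree, under the stated restriction on the dimensions.

\begin{rem}\label{sharp}
The hypotheses on $Z$ cannot be weakened much. A subscheme of codimension at most $r$ meets every $r$-dimensional linear section, and then surjectivity always fails.

As for the degree, let $Z$ be a hypersurface of degree $u$ in a hyperplane $H\subset\PP^n$. Take $s=\lfloor h^0(\II_Z(d))/(d+1)\rfloor$ generic lines, so that $s\sim d^{n-1}/n!$. Maximal rank would mean surjectivity. Then the $s$ points in which the lines meet $H$ would impose independent conditions on the restriction of $H^0(\II_Z(d))$ to $H$, which has dimension $\binom{d-u+n-1}{n-1}$. This is impossible for large $d$ if $u/d$ tends to a limit greater than $1-n^{-1/(n-1)}$. So the condition $d\geq Cu$ cannot be replaced by $d\geq u+o(u)$.
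\end{rem}

\subsection{Final remark}
Two cases remain open. For $n=2r+1$ the sections are still disjoint, but Proposition \ref{coll}(c) and the estimate \eqref{small} both fail. For a union with too few reduced components, we cannot exclude a single exceptional degree. We expect maximal rank in large degree in both cases. Sections \ref{res} and \ref{away} already apply to them, so what is missing is a replacement for the collisions.

\section{Appendix: Calculations}

The following lemma is a weak form of Macaulay's growth theorem.

\begin{lem}\label{count}
Let $S$ be a polynomial ring in $q\geq1$ variables over a field.
\begin{itemize}
\item[(i)] If $J$ is a graded submodule of $S(a)^c$, then $\dim J_i/\dim S_{i+a}$ is nondecreasing for $i\geq-a$.
\item[(ii)] If $Q$ is a finitely generated graded $S$-module generated in degrees at most $a$, then for $D\geq a$
$$\sum_{i=a}^D\dim Q_i\geq\frac{D-a+q}{q}\,\dim Q_D .$$
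\end{itemize}
\end{lem}

\begin{proof}
(i) Passing to the initial module and treating the summands separately, we may assume that $a=0$ and that $J$ is a monomial ideal. Give the pair of monomials $(x^\alpha,x^\alpha x_l)$ the weight $\alpha_l+1$. The pairs starting at a monomial of degree $i$ have total weight $i+q$. The pairs ending at a monomial of degree $i+1$ have total weight $i+1$. Hence
$$(i+q)\dim J_i\leq(i+1)\dim J_{i+1},$$
and equality holds for $J=S$.

(ii) The module $Q_{\geq a}$ is a quotient of $S(-a)^c$ for some $c$. By (i), $\dim Q_i/\dim S_{i-a}$ is nonincreasing for $i\geq a$. It remains to note that
$$\sum_{i=0}^{T}\dim S_i=\frac{T+q}{q}\,\dim S_T .\qedhere$$
\end{proof}

\end{document}
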